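\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def\B{{\mathbb B}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\bG{{\mathbf G}}
\DeclareMathOperator{\PU}{PU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\left[\!\left[#1\right]\!\right]}

\begin{document}
\title{The Volume of Ball Quotients with a Modular Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Deligne--Mostow ball quotient, arithmetic or not, maps to a Shimura
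variety uniformized by a product of balls. We study all $n$-dimensional ball
quotients with such a modular embedding, for $n$ large and with at most
$e^{cn}$ further factors. Our main result is that the normalized volume of the
ball quotient is at least that of the ambient Shimura variety. Hence the lower
bound given by Prasad's formula holds for these lattices without any
arithmeticity assumption. This solves Siegel's minimal volume problem in this
class: a non-arithmetic member has roughly the square of the least covolume or
more, and the smallest cusped members are the Eisenstein lattices of Emery and
Stover. The proof shows that a modular embedding in large dimension is
exponentially close to being horizontal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background of modular embeddings}
Let $n\geq2$ and let $\Gamma\subset\PU(n,1)$ be a lattice, possibly with
torsion. We measure the ball quotient $X_\Gamma=\Gamma\backslash\B^n$ by
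\[
v(\Gamma)=\frac{\vol(X_\Gamma)}{\vol(\P^n)}=\frac{|\chi(\Gamma)|}{n+1},
\]
where $\P^n$ carries the metric of opposite curvature. The following question
goes back to Siegel.

\begin{prob}\label{prob}
Which lattices in $\PU(n,1)$ have the smallest covolume? Are they arithmetic?
\end{prob}

The Deligne--Mostow varieties \cite{DM86,Mos86} supply very small examples.
Hulek and Maeda \cite{HM25} arrange the arithmetic non-compact ones in a
partial order, one of whose maximal elements is the moduli space of $12$ points
on $\P^1$. Emery and Stover \cite{ES14} showed that the commensurability class
of its lattice contains the smallest non-uniform arithmetic lattice in all
dimensions $n\ge2$. They also determined the least covolume $v_n$ of a
non-uniform arithmetic lattice for each $n$. It is attained over
$\Q(\sqrt{-3})$, and their formula gives
\begin{equation}\label{eq:vn}
\log v_n=\tfrac12n^2\log n+O(n^2).
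\end{equation}
These results rest on Prasad's volume formula \cite{Pra89}, which does not
apply to non-arithmetic lattices. The bound of Adeboye and Wei \cite{AW14}
applies to all lattices, but lies far below \eqref{eq:vn}.

Non-arithmetic lattices are known for $n=2,3$
\cite{DM86,Mos86,DPP21,Der20,Yu26}, and it is not known whether they exist for
$n\geq4$. There is, however, always an arithmetic group attached to $\Gamma$.
The adjoint trace field $k$ of $\Gamma$ is a totally real number field, and
$\Gamma$ lies in $\bG(k)$ for a $k$-form $\bG$ of $\PU(n,1)$. Moreover, the
adjoint traces are algebraic integers, by \cite{BU23,BFMS23}, building on
\cite{EG18}. So $\Gamma$ preserves an $\mathcal O_k$-lattice in the Lie algebra
of $\bG$. We let $\Lambda\subset\bG(k)$ be the stabilizer of this lattice.

Let $\sigma_0=\mathrm{id},\sigma_1,\dots,\sigma_s$ be the real places at which
$\bG$ is non-compact. Then $\Gamma$ is arithmetic if and only if $s=0$
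\cite[Corollary 12.2.8]{DM86}. For the Deligne--Mostow lattices the conjugate
Hodge structures give a holomorphic map from $X_\Gamma$ to a quotient of
$(\B^n)^{s+1}$, called the \emph{modular embedding} \cite{CW93,KM16}. We use
this map to extend the arithmetic volume bounds.

\subsection{Main results}
We say that $\Gamma$ satisfies \emph{condition} (B), for ``balls'', if it is
arithmetic or if the following two statements hold.
\begin{enumerate}
\item[(B1)] $\bG$ is the projective unitary group of a Hermitian form over a CM
extension of $k$.
\item[(B2)] For $1\le i\le s$ there are an isomorphism
$\bG(k_{\sigma_i})\cong\PU(n,1)$ and a holomorphic map $f_i:\B^n\to\B^n$
equivariant for the resulting representation of $\Gamma$.
\end{enumerate}
All Deligne--Mostow lattices satisfy (B). So does every lattice in which the
stabilizer of some point acts irreducibly on the tangent space (Proposition
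\ref{prop:finite}). Under (B), the group $\Lambda$ is an irreducible lattice in
$\PU(n,1)^{s+1}$, and we put
\[
S=\Lambda\backslash(\B^n)^{s+1},\qquad v(\Lambda)=\vol(S)/\vol(\P^n)^{s+1}.
\]

\begin{thm}[Section \ref{sec:reduction}]\label{thm:main}
There are absolute constants $c,C,N>0$ with the following property. Let
$n\geq N$, and let $\Gamma\subset\PU(n,1)$ be a lattice satisfying $(\mathrm B)$
with $s\leq e^{cn}$. Then
\[
v(\Gamma)\geq e^{cn^2s}\,v(\Lambda)
\qquad\text{and}\qquad
\log v(\Gamma)\geq[k:\Q]\left(\tfrac12n^2\log n-Cn^2\right).
\]
\end{thm}

The constant $\frac12$ is sharp by \eqref{eq:vn}. Since a non-arithmetic
lattice has $k\neq\Q$, we obtain an answer to Problem \ref{prob} in this class.

\begin{cor}[Section \ref{sec:applications}]\label{cor:siegel}
After enlarging $C$ and $N$, the following holds for $n\geq N$ and $\Gamma$ as
in Theorem \ref{thm:main}.
\begin{enumerate}
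\item If $v(\Gamma)\leq e^{-Cn^2}v_n^2$, then $\Gamma$ is arithmetic and
$k=\Q$. In particular, the smallest lattices of this class are arithmetic.
\item If $\Gamma$ is non-uniform, then $v(\Gamma)\geq v_n$. Equality holds
exactly for the minimal lattices over $\Q(\sqrt{-3})$ found in \cite{ES14}.
\end{enumerate}
\end{cor}

The analytic input concerns an arbitrary holomorphic map $f:\B^n\to\B^n$ that
is equivariant for a homomorphism $\Gamma\to\PU(n,1)$. Let $\omega$ be the
invariant K\"ahler form, and put
\[
\lambda(f)=\frac{\int_{X_\Gamma}f^*\omega\wedge\omega^{n-1}}
{\int_{X_\Gamma}\omega^n}\in[0,1].
\]
This is the normalized Toledo invariant. For the Deligne--Mostow maps $f_i$ it
is a Lyapunov exponent, computed by Kappes and M\"oller \cite{KM16}. The case of
maximal Toledo invariant is classical, see \cite{Cor88,KM08}.

\begin{thm}[Section \ref{sec:gap}]\label{thm:gap}
There are absolute constants $c_0,N>0$ such that, for $n\geq N$, either $f$ is
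an automorphism of $\B^n$ or $\lambda(f)\leq e^{-c_0n}$.
\end{thm}

Thus $X_\Gamma$ nearly follows the leaves $\B^n\times\{\mathrm{pt}\}$ of $S$. A
spectral gap along these leaves then forces a thin tube around $X_\Gamma$ to
fill half of $S$.

\begin{rem}
The proof of Theorem \ref{thm:gap} combines a reflection symmetry with
positivity, as in the conformal bootstrap. This method was applied to
hyperbolic manifolds by Bonifacio \cite{Bon22} and by Kravchuk, Maz\'a\v c and
Pal \cite{KMP21}. Gadde and Sharma \cite{GS20} argued that conformal theories
in large dimension are exponentially close to free ones, which suggested the
shape of the theorem. The functional in Proposition \ref{prop:integer} is a
version of Caron-Huot's double discontinuity \cite{CH17}. Continuing spherical
averages holomorphically is an idea from \cite{KS04}, and the positivity in
Lemma \ref{lem:dominate} refines that of Faraut and Harzallah \cite{FH74}.
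\end{rem}

\begin{rem}
We do not settle Problem \ref{prob} for all lattices, and we do not prove that
lattices in large dimension are arithmetic. Lattices outside (B), notably those
with a conjugate of real rank at least $2$, are not covered, since Lemma
\ref{lem:dominate} is special to rank one. Neither are lattices with more than
$e^{cn}$ non-compact places. We have not made the constants explicit.
\end{rem}

\subsection{Organisation of the paper}
Section \ref{sec:gap} proves Theorem \ref{thm:gap}. Section
\ref{sec:reduction} reduces the volume of $X_\Gamma$ to that of $S$ and proves
Theorem \ref{thm:main}. Section \ref{sec:applications} proves Corollary
\ref{cor:siegel} and gives a geometric criterion for (B). In the proofs, $c$
and $C$ denote positive absolute constants that may change from line to line.

\section{Proof of the gap theorem}\label{sec:gap}
In this section $n$ is large and $G=\PU(n,1)$. Passing to a subgroup of finite
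index, we assume that $\Gamma$ is torsion-free. We write $\av{u}$ for the mean
of a function $u$ on $X_\Gamma$.

\subsection{Spherical functions}
Put $\ell(z,w)=-\log(1-\langle z,w\rangle)$. We use the metric with potential
$\ell(z,z)$, and its Laplacian $\Delta$, which is
$\sum_i\partial_i\partial_{\bar i}$ at the origin. The kernel
\[
t(z,w)=\ell(z,z)+\ell(w,w)-\ell(z,w)-\ell(w,z)
\]
is $G$-invariant and is an increasing function of the distance. On functions of
$t$ we have
\begin{equation}\label{eq:radial}
\Delta=(1-e^{-t})\partial_t^2+n\partial_t.
\end{equation}
Write $\zeta=1-e^t$. For $\mu=\delta(n-\delta)\geq0$, the spherical function
with $\Delta\varphi_\mu=-\mu\varphi_\mu$ is
\begin{equation}\label{eq:series}
\varphi_\mu={}_2F_1(\delta,n-\delta;n;\zeta)=1+\sum_{j\geq1}a_j\zeta^j,
\qquad a_j=\frac{\mu}{nj}\prod_{i=1}^{j-1}\Bigl(1+\frac{\mu}{i(n+i)}\Bigr).
\end{equation}
In particular,
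\begin{equation}\label{eq:taylor}
\varphi_\mu=1-\frac\mu n\,t+\frac{\mu^2}{2n(n+1)}\,t^2+O(t^3).
\end{equation}
For $\mu\leq n^2/4$ we choose $\delta\in[0,n/2]$. If $V$ is a random variable
with law $\mathrm{Beta}(\delta,n-\delta)$, then Euler's integral reads
\begin{equation}\label{eq:euler}
\varphi_\mu(t)=\E\,e^{-\delta L(t,V)},\qquad
L(t,u)=t+\log(1-u+ue^{-t}).
\end{equation}
We use the following standard facts \cite{GV88}.
\begin{enumerate}
\item[(S1)] For $\delta<n/2$, the function $e^{\delta t}\varphi_\mu(t)$
increases from $1$ to $\E(1-V)^{-\delta}<\infty$ as $t$ goes from $0$ to
$\infty$. This follows from \eqref{eq:euler}.
\item[(S2)] If $\mu\leq\min(\mu',n^2/4)$, then $|\varphi_{\mu'}|\leq\varphi_\mu$
for $t\ge0$.
\item[(S3)] The continuous invariant positive semidefinite kernels on $\B^n$
are the integrals $\int\varphi_\mu\,d\nu$ against finite positive measures
$\nu$ on $[0,\infty)$. The measure is unique. If the kernel is smooth, all
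moments of $\nu$ are finite and one may differentiate under the integral.
\end{enumerate}

\subsection{The reflection symmetry}
Let $h$ be the Hermitian endomorphism given by $f^*\omega$, and let $e(f)=\tr h$.
The Schwarz lemma gives $0\leq h\leq1$. We have
$\av{e(f)}=n\lambda$, where $\lambda=\lambda(f)$. By Cauchy's estimates all
covariant derivatives of $f$ are bounded. This justifies the averages and the
integrations by parts below, also when $X_\Gamma$ is not compact.

For a $\Gamma$-invariant kernel $K$, the average of $K(gx,gy)$ over
$g\in\Gamma\backslash G$ is a function $\overline K$ of $t(x,y)$. Averaging
preserves positivity, and
$\overline{\Delta_xK}=\overline{\Delta_yK}=\Delta\overline K$. Put
\[
T(x,y)=t(f(x),f(y)),\qquad W=\tfrac12\overline{T^2}.
\]
If $y$ approaches $x$ in a unit direction $u$, then $T/t\to h(u,u)$. Hence
\begin{equation}\label{eq:kappa}
\overline T=\lambda t,\qquad \overline{T^2}=\kappa t^2+O(t^3),\qquad
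\kappa=\frac{\av{e(f)^2+|h|^2}}{n(n+1)}.
\end{equation}
The first identity is exact because $\Delta\overline T=n\lambda$ and
$\overline T(0)=0$.

\begin{lem}\label{lem:even}
The function $W$ is holomorphic and even near $t=0$. Its expansion in $\zeta$
converges for $|\zeta|<1$ and is bounded there by $\frac12\log^2(1-|\zeta|)$.
\end{lem}
\begin{proof}
Consider the polarization
\[
\mathbf t=\ell(z_1,w_1)+\ell(z_2,w_2)-\ell(z_1,w_2)-\ell(z_2,w_1).
\]
It is $G$-invariant, holomorphic in the $z_i$ and antiholomorphic in the $w_i$.
Let $\mathbf T$ be its pull-back by $f$, and let $F$ be the average of
$\frac12\mathbf T^2$ over $\Gamma\backslash G$. In computing $\mathbf T$ we may
compose each $f\circ g$ with an automorphism so that it fixes $0$. The Schwarz
lemma then bounds the integrand locally uniformly, so $F$ is again holomorphic
in the $z_i$ and antiholomorphic in the $w_i$.

The function $F(0,0,z_2,w_2)$ is $\mathrm U(n)$-invariant. It therefore equals
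$\widetilde W(\langle z_2,w_2\rangle)$ for a power series $\widetilde W$
converging in the unit disc, and
$|\widetilde W(\zeta)|\leq\frac12\log^2(1-|\zeta|)$. Taking $z_2=w_2$ gives
$W(t)=\widetilde W(1-e^{-t})$, so $W$ is holomorphic near $0$.

Now $F=W(\mathbf t)$ near the origin, since both sides agree when $w_i=z_i$.
Exchanging $w_1$ and $w_2$ changes the signs of $\mathbf t$ and $\mathbf T$.
Hence $W(t)=W(-t)=\widetilde W(1-e^t)$.
\end{proof}

\subsection{Positivity}
Let $\mathcal D$ be the space of compactly supported distributions on $\B^n$
that annihilate all pluriharmonic functions. Put $\phi=\varphi_{n-1}$, which is
the spherical function with $\delta=1$.

\begin{lem}\label{lem:dominate}
The kernel $\frac12t^2-\frac1{2n}\phi(t)$ is positive semidefinite on
$\mathcal D$.
\end{lem}
\begin{proof}
Up to terms that are pluriharmonic in $z$ or in $w$, we have
\[
\tfrac12t(z,w)^2\equiv\ell(z,z)\ell(w,w)+
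\sum_{i,j\geq1}\frac1{ij}\langle z,w\rangle^i\langle w,z\rangle^j.
\]
So $\frac12t^2$ defines an invariant positive semidefinite form on
$\mathcal D$. Its completion is a unitary representation of $G$, in which the
elements of $\mathcal D$ are smooth vectors and the Casimir operator acts as
$\Delta$. Let $\Pi$ be the orthogonal projection onto the eigenspace
$\Delta=-(n-1)$.

Let $\varepsilon_z$ be the point mass at $z$. Then
$\Delta\varepsilon_z\in\mathcal D$, and \eqref{eq:radial} gives
\[
\langle\Delta\varepsilon_z,\Delta\varepsilon_w\rangle
=\tfrac12\Delta^2t^2=n^2+(n-1)e^{-t}+e^{-2t}.
\]
Let $t\to\infty$ and use (S1) and (S2). The measure representing this kernel
has mass $n^2$ at $\mu=0$ and no mass in $(0,n-1)$. Since
$e^t\phi(t)\to\frac{n-1}{n-2}$, dominated convergence shows that it has mass
$n-2$ at $\mu=n-1$. Thus
$\langle\Pi\Delta\varepsilon_z,\Pi\Delta\varepsilon_w\rangle=(n-2)\phi(t(z,w))$.

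For $\alpha\in\mathcal D$ we have $\Pi\alpha=-\Pi\Delta\alpha/(n-1)$, and
$\Delta\alpha$ is obtained by applying $\alpha$ to
$z\mapsto\Delta\varepsilon_z$. Therefore
\[
\|\alpha\|^2\geq\|\Pi\alpha\|^2=\frac{n-2}{(n-1)^2}\,
(\alpha\otimes\bar\alpha)(\phi)\geq\frac1{2n}(\alpha\otimes\bar\alpha)(\phi).
\qedhere
\]
\end{proof}

Since $f$ is holomorphic, $f_*\Delta\varepsilon_x$ lies in $\mathcal D$. Hence
the kernels $\phi(T)$ and
$\Delta_x\Delta_y\bigl(\frac12T^2-\frac1{2n}\phi(T)\bigr)$ are positive
semidefinite. Averaging them and using (S3), we find a probability measure
$\nu_1$ and a finite measure $\nu$ with
\begin{equation}\label{eq:measures}
\overline{\phi(T)}=\int\varphi_\mu\,d\nu_1,\qquad
\Delta^2W=\int\varphi_\mu\,d\nu,\qquad
\nu\geq\frac{\mu^2}{2n}\,\nu_1.
\end{equation}

\subsection{The spectrum is nearly integral}
\begin{prop}\label{prop:integer}
We have
$\displaystyle\int_{0<\delta\leq1}\frac{\delta\sin^2(\pi\delta)}{\mu^2}\,d\nu
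\leq e^{-cn}$.
\end{prop}
\begin{proof}
Put $\psi_\mu=(\varphi_\mu-1+\mu t/n)/\mu^2$. Here and below, such quotients
are extended to $\mu=0$ by continuity. Since $t=-\sum\zeta^j/j$, formula
\eqref{eq:series} gives
\[
\psi_\mu=\sum_{j\geq2}b_j\zeta^j,\qquad 0\leq b_j\leq a_j/\mu^2,\qquad
b_2=\frac1{2n(n+1)}.
\]
We have $\Delta^2\psi_\mu=\varphi_\mu$, and $\Delta^2$ is injective on power
series that are $O(\zeta^2)$. So $W=\int\psi_\mu\,d\nu$ coefficientwise, and
hence for $|\zeta|<1$ by Lemma \ref{lem:even} and positivity. Let $M(\mu)$ be
the value of $\psi_\mu$ at $\zeta=\frac12$. Then
\begin{equation}\label{eq:mass}
\int M\,d\nu\leq1,\qquad \nu([0,\infty))\leq Cn^2,\qquad
\mu^{-2}\varphi_\mu|_{\zeta=1/2}\leq M(\mu)+C\quad(\mu\geq1).
\end{equation}
Fix $\theta=1/2000$ and $u_0=1/100$. Let $D$ be the disc $|t|\leq1/100$, and
let $R$ be the rectangle $|\mathrm{Re}\,t|<1/10$, $|\mathrm{Im}\,t|<8$.

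\emph{Step 1: large eigenvalues.} Suppose that $\mu>\theta(1-\theta)n^2$, and
put $J=\lfloor\theta n/10\rfloor$. For $1\le j<J$ we have
\[
\frac{a_{j+1}}{a_j}=\frac{\mu+j(n+j)}{(j+1)(n+j)}\geq8.
\]
On $D$ we have $|\zeta|\leq1/64$. Splitting the series at $J$ gives
\[
\sum_{j\geq2}a_j64^{-j}\leq a_J8^{-J}+32^{-J}\sum_{j>J}a_j2^{-j}
\leq4^{-J}\varphi_\mu|_{\zeta=1/2}.
\]
By \eqref{eq:mass}, these $\mu$ contribute at most $e^{-cn}$ to $W$ on $D$.

\emph{Step 2: small eigenvalues.} The remaining $\mu$ have
$\delta\leq\theta n$. Put $p=\mathrm{Prob}(V>u_0)$ and
$m=\lfloor u_0n/4\rfloor$. Markov's inequality gives
\[
p\leq u_0^{-m}\,\E V^m\leq u_0^{-m}\,\frac\delta n
\Bigl(\frac{\delta+m}{n}\Bigr)^{m-1}\leq\delta e^{-n/600}.
\]
For $0\le u\leq u_0$, the function $L(t,u)$ is holomorphic on $R$. It satisfies
$|L(t,u)-t|\leq3u$ and $L(t+2\pi i,u)=L(t,u)+2\pi i$. Define
\[
\widetilde\varphi_\mu(t)=\E\bigl(1_{V\leq u_0}e^{-\delta L(t,V)}\bigr),\qquad
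\widetilde\psi_\mu=\frac{\widetilde\varphi_\mu+p-1+\mu t/n}{\mu^2}.
\]
On $D$ we have $|L(t,u)|\leq1$ for all $u\in[0,1]$. So \eqref{eq:euler} gives
\begin{equation}\label{eq:approx}
|\psi_\mu-\widetilde\psi_\mu|\leq\mu^{-2}p\,\delta e^\delta\leq e^{-n/1000}
\quad\text{on }D.
\end{equation}
We claim that $|\widetilde\psi_\mu|\leq M(\mu)+C$ on $R$. If $\delta\leq1$,
then $\E V=\delta/n$ gives
$\widetilde\varphi_\mu+p-1=-\delta t+O(\delta^2)$. Since
$\mu t/n=\delta t+O(\delta^2)$, the claim follows. If $\delta\geq1$, then
Jensen's inequality in \eqref{eq:euler} gives
\[
|\widetilde\varphi_\mu|\leq e^{0.13\,\delta}\leq(4/3)^\delta
\leq\varphi_\mu|_{\zeta=1/2},
\]
and the claim follows from \eqref{eq:mass}.

\emph{Step 3: using the symmetry.} The function
$A=\int_{\delta\leq\theta n}\widetilde\psi_\mu\,d\nu$ is holomorphic on $R$ and
bounded there by $Cn^2$. By Step 1 and \eqref{eq:approx}, it differs from the
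even function $W$ by at most $e^{-cn}$ on $D$. The two-constants theorem now
shows that $A(t)-A(-t)$ is at most $e^{-cn}$ on fixed neighbourhoods of $0$ and
$\pm2\pi i$. By Cauchy's estimate,
\[
|2A'(0)-A'(2\pi i)-A'(-2\pi i)|\leq e^{-cn}.
\]
We have $\widetilde\varphi_\mu(t+2\pi i)=e^{-2\pi i\delta}\widetilde\varphi_\mu(t)$.
So the expression inside the absolute value is
\[
\int_{\delta\leq\theta n}
\frac{4\sin^2(\pi\delta)\,\widetilde\varphi_\mu'(0)}{\mu^2}\,d\nu.
\]
Finally,
$\widetilde\varphi_\mu'(0)=-\delta\,\E(1_{V\leq u_0}(1-V))\leq-\delta/2$. The
integrand thus has constant sign, and the proposition follows.
\end{proof}

\subsection{The two extreme values}
We need the Hodge index inequality. For a bounded closed real $(1,1)$-form
$\alpha$ on $X_\Gamma$, it states that
\begin{equation}\label{eq:index}
\av{(\tr\alpha)^2-|\alpha|^2}\leq\frac{n-1}{n}\av{\tr\alpha}^2.
\end{equation}
Indeed, the two means are multiples of $\int\alpha^2\wedge\omega^{n-2}$ and
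$\int\alpha\wedge\omega^{n-1}$. As $X_\Gamma$ is complete and of finite volume,
they do not change when $\alpha$ is replaced by its $L^2$-harmonic part. That
part has constant trace, so \eqref{eq:index} follows from
$|\alpha|^2\geq(\tr\alpha)^2/n$.

\begin{prop}\label{prop:dichotomy}
We have $\lambda(1-\lambda)\leq e^{-cn}$.
\end{prop}
\begin{proof}
Compare the first two Taylor coefficients of $\overline{\phi(T)}$ in
\eqref{eq:measures}. By \eqref{eq:taylor} and \eqref{eq:kappa},
\[
\int\mu\,d\nu_1=(n-1)\lambda,\qquad\int\mu^2\,d\nu_1=(n-1)^2\kappa.
\]
Since $\mu(n-1-\mu)$ is negative for $\mu>n-1$, we obtain
\[
(n-1)^2(\lambda-\kappa)=\int\mu(n-1-\mu)\,d\nu_1
\leq n^2\int_{\delta\leq1}\delta(1-\delta)\,d\nu_1.
\]
On $[0,1]$ we have $(\delta(1-\delta))^3\leq\delta\sin^2(\pi\delta)$. So
H\"older's inequality, \eqref{eq:measures} and Proposition \ref{prop:integer}
give $\lambda-\kappa\leq e^{-cn}$.

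On the other hand, \eqref{eq:index} and $|h|^2\leq e(f)$ give
$(n+1)\kappa\leq2\lambda+(n-1)\lambda^2$. This says that
$\lambda-\kappa\geq\frac{n-1}{n+1}\lambda(1-\lambda)$.
\end{proof}

It remains to exclude values of $\lambda$ just below $1$.

\begin{prop}\label{prop:near}
If $\lambda\neq1$, then $1-\lambda\geq cn^{-5}$.
\end{prop}
\begin{proof}
Put $b=1-h$, with eigenvalues $\beta_1\geq\dots\geq\beta_n\geq0$. Let
$\beta=\av{\tr b}=n(1-\lambda)$ and $q=(\tr b)^2-|b|^2$. Then
$q\geq2\beta_1\beta_2$, and $\av q\leq\beta^2$ by \eqref{eq:index}. Write
$\nabla$ for the $(1,0)$-part of the covariant derivative, and $H=\nabla df$.

We use two Bochner formulas. The first is the Chern--Lu identity
\[
\Delta e(f)=|H|^2-(n+1)e(f)+e(f)^2+|h|^2.
\]
For the second, note that $\nabla_kb_{i\bar j}$ is symmetric in $i$ and $k$,
because $b$ is closed. Integrate by parts and use
$\sum_i[\nabla_k,\nabla_{\bar i}]b_{i\bar j}=nb_{k\bar j}-(\tr b)\delta_{kj}$.
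The two formulas give
\begin{align}
\av{|H|^2}&=(n+1)\beta-\av{(\tr b)^2+|b|^2},\label{eq:B1}\\
\av{|\nabla b|^2}&=\av{|\partial\tr b|^2}+\av{(n-1)|b|^2-q}
\geq(n-1)\av{\beta_1^2}-\beta^2.\label{eq:B2}
\end{align}

Next we bound $\nabla b$ pointwise. Normalize the point and its image to be
$0$, diagonalize $b$, and write $f(u)=f_1u+\frac12H(u,u)+\cdots$. Up to sign,
the components of $\nabla b$ are the coefficients of the cubic polynomial
$P(u)=\langle H(u,u),f_1u\rangle$ in $u,\bar u$. For $|u|=1$ and $f_1u\ne0$,
apply the Schwarz--Pick lemma at $0$ to
$\xi\mapsto\langle f(\xi u),f_1u\rangle/(\xi|f_1u|)$. By homogeneity this gives
\begin{equation}\label{eq:pick}
|P(u)|\leq2|u|\,b(u,u)\quad\text{for all }u.
\end{equation}

Consider first a monomial of degree at most one in $(u_1,\bar u_1)$. Restrict
$P$ to $u_1$ and the at most three other coordinates occurring in it. On the
region where $|u_1|^2\leq\beta_2/\beta_1$ and the others have modulus at most
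$1$, \eqref{eq:pick} gives $|P|\leq C\beta_2$. So the coefficient of the
monomial is at most $C\sqrt{\beta_1\beta_2}$. The case $\beta_2=0$ follows by a
limit.

The other coefficients are that of $u_1^2\bar u_1$, and the two vectors of
coefficients of $u_1^2\bar u_j$ and $u_1u_j\bar u_1$ for $j\geq2$. Restricting
\eqref{eq:pick} to planes containing the first axis shows that all three have
norm at most $C\beta_1$. Hence
\[
|\nabla b|^2\leq C\beta_1^2+Cn^3\beta_1\beta_2.
\]
For large $n$, comparison with \eqref{eq:B2} gives
$\av{\beta_1^2}\leq Cn^3\beta^2$, and then
$\av{|\nabla b|^2}\leq Cn^3\beta^2$.

Where $\beta_1\leq\frac12$, the square matrix $f_1$ satisfies
$f_1f_1^*\geq\frac12$, so $|H|^2\leq2|\nabla b|^2$. Elsewhere Cauchy's
estimates give $|H|^2\leq Cn^2\leq4Cn^2\beta_1^2$. Thus \eqref{eq:B1} yields
$(n+1)\beta\leq Cn^5\beta^2$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
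If $\lambda=1$, then $h=1$ everywhere, so $f$ is a holomorphic local isometry
and hence an automorphism. Otherwise Propositions \ref{prop:dichotomy} and
\ref{prop:near} give $\lambda\leq Cn^5e^{-cn}$.
\end{proof}

\section{Reduction to the ambient Shimura variety}\label{sec:reduction}
Let $\Gamma$ satisfy (B), with $s\geq1$. We write $\partial_0$ for the
$(1,0)$-derivative along the first factor of $(\B^n)^{s+1}$. The following
lemma is a standard application of the method of Burger and Sarnak. We include
the proof because the bound must not depend on $k$ or $\Lambda$.

\begin{lem}\label{lem:spectral}
If $\Psi\in L^2(S)$ is real, has mean zero and satisfies
$\partial_0\Psi\in L^2$, then
$\int_S|\partial_0\Psi|^2\geq\frac n5\int_S\Psi^2$.
\end{lem}
\begin{proof}
Pull $\Psi$ back to a congruence quotient of the special unitary group of the
Hermitian form in (B1). The matrix coefficient of $\Psi$ under the factor at
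$\sigma_0$ has the form $\int\varphi_\mu\,d\nu_\Psi$. We must show that
$\nu_\Psi$ is supported in $\mu\geq n/5$.

Choose a Hermitian plane defined over the CM field that is indefinite at
$\sigma_0$. Its special unitary group $\mathbf H$ is an inner form of
$\mathrm{SL}_2$ over $k$. By \cite{BS91}, the restriction to
$\mathbf H(k\otimes\R)$ of the $L^2$-space of a congruence quotient is weakly
contained in the automorphic spectrum of $\mathbf H$. By \cite{JL70,GJ78}, the
non-trivial spherical representations at $\sigma_0$ in this spectrum have
Laplace eigenvalue at least $3/16$.

The congruence lattice is irreducible. So, by Moore's ergodicity theorem, the
functions of mean zero contain no non-zero vector fixed by
$\mathbf H(k_{\sigma_0})$. The matrix coefficient of $\Psi$ is therefore bounded
by a multiple of the spherical function of the disc with $\delta=1/4$, which is
$O(e^{-t/4})$. By (S1) and (S2), $\nu_\Psi$ has no mass at $\delta<1/4$. Thus
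$\mu\geq\frac14(n-\frac14)\geq\frac n5$ on its support.
\end{proof}

\begin{prop}\label{prop:tube}
There is an absolute constant $C_0$ such that, whenever
$0<r\le1$ and $C_0n^2\sum_{i=1}^s\lambda(f_i)\leq r$, we have
\[
v(\Gamma)\geq\tfrac12(2r)^{-ns}\,v(\Lambda).
\]
\end{prop}
\begin{proof}
Put $\eta(y,y')=a\max(r-t(y,y'),0)$, with $a>0$ chosen so that
$\int\eta(y,y')^2dy'=1$. The ball $t\leq r$ has volume $\vol(\P^n)(e^r-1)^n$,
and on it $|\partial_yt|^2=1-e^{-t}\leq r$. The smaller ball $t\leq r(1-1/n)$
has at least a fixed proportion of this volume, and on it $\eta\geq ar/n$.
Hence
\[
\int|\partial_y\eta(y,y')|^2\,dy'\leq Cn^2/r.
\]
Consider the $\Gamma$-invariant function
\[
\Phi(x,y_1,\dots,y_s)=\prod_{i=1}^s\eta(f_i(x),y_i).
\]
Its square has integral $\vol(X_\Gamma)$ over $\Gamma\backslash(\B^n)^{s+1}$.
When we integrate $|\partial_0\Phi|^2$ over the $y_i$, the cross terms vanish,
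since $\int\eta\,\partial_y\eta\,dy'=0$. For $C_0$ large this gives
\[
\int|\partial_0\Phi|^2\leq\frac{Cn^2}{r}\sum_{i=1}^s\int_{X_\Gamma}e(f_i)
=\frac{Cn^3}{r}\sum_{i=1}^s\lambda(f_i)\vol(X_\Gamma)
\leq\frac n{10}\vol(X_\Gamma).
\]

Now define a function on $S$ by
\[
\Psi=\Bigl(\sum_{\gamma\in\Gamma\backslash\Lambda}(\Phi\circ\gamma)^2\Bigr)^{1/2}.
\]
Unfolding gives $\int_S\Psi^2=\vol(X_\Gamma)$. Since $\Psi$ is the pointwise
$\ell^2$-norm of the family $(\Phi\circ\gamma)$, we have
$|\partial_0\Psi|^2\leq\sum|\partial_0(\Phi\circ\gamma)|^2$ almost everywhere.
So $\int_S|\partial_0\Psi|^2\leq\frac n{10}\int_S\Psi^2$. Lemma
\ref{lem:spectral}, applied to $\Psi$ minus its mean, gives
\[
\Bigl(\int_S\Psi\Bigr)^2\geq\tfrac12\vol(S)\int_S\Psi^2.
\]
By the Cauchy--Schwarz inequality, the set $\{\Psi\neq0\}$ has volume at least
$\frac12\vol(S)$. But this set is the image of the tube $\{\Phi\neq0\}$, whose
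volume modulo $\Gamma$ is at most
$\vol(X_\Gamma)\bigl(\vol(\P^n)(2r)^n\bigr)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $s=0$, the first inequality is clear from $\Gamma\subset\Lambda$. Let
$s\geq1$. No $f_i$ is an automorphism. Otherwise the representations of
$\Gamma$ at $\sigma_0$ and $\sigma_i$ would be conjugate, so $\sigma_i$ would
fix all adjoint traces, and these generate $k$. Theorem \ref{thm:gap} therefore
gives $\lambda(f_i)\leq e^{-c_0n}$.

Take $c=c_0/4$ and $r=\frac12e^{-c_0n/3}$. If $s\leq e^{cn}$ and $n$ is large,
then Proposition \ref{prop:tube} applies and gives
\[
v(\Gamma)\geq\tfrac12e^{c_0n^2s/3}\,v(\Lambda)\geq e^{cn^2s}\,v(\Lambda).
\]

For the second inequality, we use the lower bound of Borel and Prasad
\cite{BP89} in the form of \cite[\S2.8 and the proof of Proposition
3.3]{Bel07}. It states that, for $n\geq30$, every arithmetic subgroup of
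$\SU(n,1)^{s+1}$ defined over $k$ has covolume at least
\[
\frac1{200}\Bigl(\frac1{(n+1)^3}\prod_{j=1}^n\frac{j!}{(2\pi)^{j+1}}\Bigr)^{[k:\Q]},
\]
for the Haar measure that gives the compact form volume $1$. The preimage of
$\Lambda$ has covolume $v(\Lambda)/(n+1)^{s+1}$ for this measure. Stirling's
formula completes the proof.
\end{proof}

\section{Applications to small ball quotients}\label{sec:applications}
\begin{proof}[Proof of Corollary \ref{cor:siegel}]
If $k\neq\Q$, then Theorem \ref{thm:main} and \eqref{eq:vn} give
$\log v(\Gamma)>2\log v_n-Cn^2$ for a suitable $C$. If $k=\Q$, then $s=0$ and
$\Gamma$ is arithmetic. For large $n$ we also have $v_n<e^{-Cn^2}v_n^2$. This
proves (1). In particular, a non-uniform $\Gamma$ with $v(\Gamma)\leq v_n$ is
arithmetic, so (2) follows from \cite{ES14}.
\end{proof}

Condition (B) can be read off from a single point of the orbifold $X_\Gamma$.

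\begin{prop}\label{prop:finite}
Let $n\geq2$. Suppose that a finite subgroup $F\subset\Gamma$ fixes a point
$x_0\in\B^n$ and acts irreducibly on the tangent space at $x_0$. Then $\Gamma$
satisfies $(\mathrm B)$.
\end{prop}
\begin{proof}
The preimage of $F$ in $\SU(n,1)$ splits $\C^{n+1}$ into two irreducible
summands, of dimensions $1$ and $n$. The same is then true for each Galois
conjugate of the standard representation.

Let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup of finite index
that lifts to $\SU(n,1)$. By \cite[Theorem 1.3.1 and \S4.2]{BU23}, each Galois
conjugate of its standard local system underlies a polarized complex variation
of Hodge structure. These local systems are irreducible, so the Hodge
decomposition is unique up to a shift \cite[Proposition 1.13]{Del87}. It is
therefore equivariant for the projective action of all of $\Gamma$.

At $x_0$ the Hodge summands are $F$-invariant. So either there is only one of
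them, or there are two, of dimensions $1$ and $n$. In the first case the place
is compact. In the second case the two Hodge indices are adjacent, since
otherwise Griffiths transversality would make the Hodge filtration flat. The
polarization then has signature $(n,1)$ up to sign, and the Hodge line defines
an equivariant holomorphic or antiholomorphic map to $\B^n$. Composing with
complex conjugation if necessary, we obtain (B2).

The group $\bG$ is the projective unitary group of a central simple algebra
$\mathcal A$ with an involution of the second kind. Its centre is a quadratic
extension of $k$. This extension is CM, because $\bG$ is a unitary group at
every real place. The group $F$ acts on $\mathcal A$ by conjugation. After
extending scalars to $\C$, the invariants are spanned by two idempotents, of
ranks $1$ and $n$. As the ranks differ, both idempotents lie in $\mathcal A$.
A central simple algebra with an idempotent of rank one is a matrix algebra,
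which gives (B1).
\end{proof}

This applies, for instance, to any lattice containing an irreducible finite
complex reflection group of rank $n$. Since $s<[k:\Q]$, Theorem \ref{thm:main}
now takes a form that does not mention modular embeddings.

\begin{cor}
Let $n\geq N$, and let $\Gamma\subset\PU(n,1)$ be a lattice in which some point
stabilizer acts irreducibly on the tangent space. If its trace field has degree
$d\leq e^{cn}$, then
\[
\log v(\Gamma)\geq d\left(\tfrac12n^2\log n-Cn^2\right).
\]
If, moreover, $v(\Gamma)\leq e^{-Cn^2}v_n^2$, then $\Gamma$ is arithmetic.
\end{cor}

\end{document}
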